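\documentclass[12pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the lacunary maximal problem for Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study averages over dyadic dilates of the middle-third Cantor measure,
and their analogues for any two multiplicatively independent bases. The
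maximal operator over $N$ consecutive scales has $L^2$ norm
$O(\sqrt{\log^* N})$, where $\log^*$ is the iterated logarithm. For almost
every translate of the measure a power of $\log^* N$ is necessary, and the
lacunary maximal theorem fails on every $L^r$ with $r<\infty$. On the circle,
the $L^2$ maximal theorem holds with no loss. The main estimate is
$\sup_{|\xi|\ge1}\sum_{0\le k<N}|\hat\mu(2^k\xi)|^\sigma\asymp\log^*N$,
for every $\sigma>0$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lebesgue, Calder\'on, and Cantor}

Fix an integer $p\ge2$ and a compactly supported probability measure $\mu$
on $\bR$. For $k\in\bZ$, put
\[
A_kf(x)=\int f(x-p^ky)\dd\mu(y).
\]
If $\mu$ is uniform on an interval, then Lebesgue's theorem says that
$A_kf\to f$ almost everywhere as $k\to-\infty$. The lacunary maximal problem
asks which singular measures share this property, and when $\sup_k|A_kf|$
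defines a bounded operator. Calder\'on \cite{Cal} treated spheres in higher
dimensions, and the standard general answer, from \cite{DR}, is in terms of
Fourier decay.

\begin{thm}[Duoandikoetxea--Rubio de Francia]
If $\hat\mu(\xi)\ll|\xi|^{-c}$ for some $c>0$, then $f\mapsto\sup_k|A_kf|$
is bounded on $L^r(\bR)$ for every $r>1$.
\end{thm}

We refer to Seeger--Wright \cite{SW} for open problems in this area, and to
{\L}aba--Pramanik \cite{LP} for random Cantor measures. The basic example
outside the theory is the middle-third Cantor measure, with $p=2$.
Convolution with it improves integrability, see Christ \cite{Chr}, yet its
Fourier transform does not tend to zero.

From now on, $q\ge3$ is an integer with $\log p/\log q$ irrational. Let $\cD$
be a proper subset of $\{0,\ldots,q-1\}$ with at least two elements, let
$d_1,d_2,\ldots$ be i.i.d.\ random digits whose law has support $\cD$, and let
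$\tau\in\bR$. We take $\mu=\mu_\tau$ to be the law of
\[
\tau+\sum_{j\ge1}d_jq^{-j}.
\]
The middle-third measure corresponds to $q=3$, equal weights on $\{0,2\}$, and
$\tau=0$. For $N\in\bN$, consider
\[
\cM_Nf=\max_{0\le k<N}|A_kf|,
\]
and write $\|\cM_N\|_r$ for its norm on $L^r(\bR)$. By scaling, any $N$
consecutive values of $k$ give the same norm, so the full lacunary operator is
bounded if and only if $\sup_N\|\cM_N\|_r<\infty$. The trivial bound is
$N^{1/r}$, and we know of no earlier bound of the form $N^{o(1)}$.

Let $\log^*N$ be the least $n\ge1$ such that the $n$-fold iterated logarithm
of $N$ is at most $1$. This function turns out to govern the problem.

\begin{thm}\label{Main}
\begin{enumerate}[(a)]
\item For every $\tau$ and every $r\in[2,\infty)$,
\[
\|\cM_N\|_r\ll(\log^*N)^{1/r}.
\]
\item There is $c>0$ such that, for almost every $\tau$ and every
$r\in[1,\infty)$,
\[
\|\cM_N\|_r\gg(\log^*N)^{c/r}.
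\]
\item For almost every $\tau$, there is an open set $U\subset\bR$ such that
$A_k\one_U$ fails to converge to $\one_U$, as $k\to-\infty$, on a set of
positive measure.
\end{enumerate}
\end{thm}

This settles the lacunary maximal problem for almost every translate, and for
$r\ge2$ it determines the growth of the norm up to the constant in the
exponent. For the particular translate $\tau=0$ we obtain only the upper bound.
We do not decide whether the factor $\sqrt{\log^*N}$ can be removed from the
$L^2$ estimate in that case.

Part (c) shows that some hypothesis is needed for differentiation. Very little
is enough.

\begin{thm}\label{Diff}
Let $\tau$ be arbitrary, and let $f\in L^2(\bR)$.
\begin{enumerate}[(a)]
\item If $\int|\hat f(\xi)|^2\log^*(2+|\xi|)\dd\xi<\infty$, then $A_{-k}f\to f$
almost everywhere as $k\to\infty$.
\item In any case, if $\delta>0$ then, for almost every $x$,
\[
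\#\{1\le k\le N:|A_{-k}f(x)-f(x)|>\delta\}\ll_{f,x,\delta}(\log^*N)^{1+\delta}.
\]
\end{enumerate}
\end{thm}

For expanding dilates on the circle $\bT=\bR/\bZ$, the loss disappears.

\begin{thm}\label{Circle}
Let $\tau$ be arbitrary. The operator $f\mapsto\sup_{k\ge0}|A_kf|$ is bounded
on $L^r(\bT)$ for $r\ge2$. If $f\in L^2(\bT)$, then $A_kf\to\int_\bT f$ almost
everywhere as $k\to\infty$.
\end{thm}

\subsection{Earlier methods and the present argument}

By Plancherel's theorem, the upper bounds come down to estimating
$\sum_k|\hat\mu(p^k\xi)|^2$ uniformly in $\xi$. A summand is exponentially
small in the number of digit changes of $p^k\xi$ in base $q$. For integer
$\xi$, a power saving over the trivial bound goes back to Cassels \cite{Cas}
and Schmidt \cite{Sch}. The closest earlier result is the following, from
\cite{CY}.

\begin{thm}[Chow--Yu]
Suppose that $q$ is prime and $q\nmid p$. If $\xi\ne0$ is an integer and
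$\sigma>0$, then $\sum_{k\ge1}|\hat\mu(p^k\xi)|^\sigma<\infty$.
\end{thm}

Chow and Yu observe that strings of digits separated by long constant runs
evolve independently under multiplication by $p$. This makes exponents with few
digit changes so rare that Stewart's pointwise bound \cite{Ste} disposes of
them. We use the same observation, and the same division of labour with
Stewart's method. However, we must handle every real $\xi$, whose digits may
encode anything, and the bound must not depend on $\xi$.

We proceed by induction on scales. An isolated string of digits lengthens at a
linear rate under multiplication by $p$, so that its two ends count as separate
strings at the next scale down. Hence, outside one short interval of exponents,
the number of separated strings grows by a factor of $3/2$ from one scale to
the next. If there are at most $K$ digit changes, this can happen only
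$O(\log K)$ times. The argument needs no information on the order of $p$ modulo
powers of $q$. Geometrically, constant runs sweep out disjoint triangles in the
plane of exponents. This picture appears in work of Tao \cite{Tao} and
Kadyrov \cite{Kad}, and the induction is akin to Eggleston's work \cite{Egg} on
the residual set of a packing by triangles.

We then apply Stewart's method to a pair $p^k\xi$, $p^{k'}\xi$, whose ratio
does not involve $\xi$. Two exceptional exponents are either close together or
extremely far apart, and this produces the iterated logarithm.

The lower bounds use a real number $\xi$ for which $p^k\xi$ is often very close
to a power of $q$. Such numbers were constructed by Lagarias \cite{Lag}, and a
similar device appears in Nazarov--Peres--Shmerkin \cite{NPS}. At these
frequencies, the digits of $\tau$ supply independent phases. We exploit them
with a Riesz product, in the spirit of Bourgain's entropy criterion \cite{Bou}.

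\subsection{The Fourier transform along a geometric progression}

The estimate behind the upper bounds is sharp for every translate.

\begin{thm}\label{Fourier}
Let $\sigma>0$. Then
\begin{equation}\label{real}
\sup_{\xi\in\bR,\ |\xi|\ge1}\ \sum_{0\le k<N}|\hat\mu(p^k\xi)|^\sigma
\asymp_\sigma\log^*N,
\end{equation}
whereas
\begin{equation}\label{integer}
\sup_{\xi\in\bZ\setminus\{0\}}\ \sum_{k\ge0}|\hat\mu(p^k\xi)|^\sigma<\infty.
\end{equation}
\end{thm}

Let $P_kf(x)$ be the mean of $f$ over the interval of length $p^k$ centred at
$x$. The usual proof of a lacunary maximal theorem compares $A_k$ with $P_k$
through a square function. For Cantor measures, that square function is always
unbounded.

\begin{cor}\label{Square}
For every $\tau$, the operator
$f\mapsto(\sum_{0\le k<N}|A_kf-P_kf|^2)^{1/2}$ has norm
$\asymp\sqrt{\log^*N}$ on $L^2(\bR)$.
\end{cor}

There is also a consequence for the sequences $\lfloor\xi p^k\rfloor$ studied
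in \cite{Lag}. A \emph{digit change} is a pair of unequal adjacent digits.

\begin{cor}\label{Digits}
Let $\xi\ge1$ and $K\ge2$. The number of $k\in[0,N)$ for which
$\lfloor\xi p^k\rfloor$ has at most $K$ digit changes in base $q$ is at most
$e^{C(\log K)^2}\log^*N$, where $C=C(p,q)$. For a suitable $\xi$, this number
is $\gg\log^*N$ for all $N$.
\end{cor}

\subsection{Open problems}

\subsubsection{Rational translates}
The proof of Theorem \ref{Main}(b) needs many different patterns among the
digits of $\tau$. For rational $\tau$, and in particular for the middle-third
measure itself, is $\|\cM_N\|_r$ bounded when $r$ is large and finite?

\subsubsection{The exponent}
For almost every $\tau$, the $L^2$ norm lies between two positive powers of
$\log^*N$. We do not know the correct power.

\subsubsection{Less integrability}
Our method says nothing about Theorem \ref{Circle} when $r<2$.

\subsection*{Notation}
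Put $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi)=\int e(-\xi y)\dd\mu(y)$. For
$x\in\bR$, the distance from $x$ to $\bZ$ is $\|x\|$. We set
\[
\alpha=\frac{\log p}{\log q},\qquad a=\lceil\alpha\rceil,\qquad
\eps=\frac1{4q}.
\]
The letters $c,C$ denote positive constants, which may change from line to
line. These and all implied constants may depend on $p$ and $\mu$. In
statements that do not involve $\mu$, they depend only on $p$ and $q$.

\section{Preparation}

\subsection{Active positions}

Let $\eta\ge1$ be real. A position $j\in\bZ$ is \emph{active} for $\eta$ if
$\|\eta q^{-j}\|\ge\eps$, and \emph{idle} otherwise. The \emph{weight}
$w(\eta)$ is the number of active positions $j\ge1$. The \emph{length}
$\ell(\eta)$ is the least integer $\ell$ with $\eta q^{-\ell}\le1/2$. Then
$\ell(\eta)\ge1$ and
\begin{equation}\label{top}
\frac1{2q}<\eta q^{-\ell(\eta)}\le\frac12,
\end{equation}
so the position $\ell(\eta)$ is active. Note also that
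$\ell(p^k\eta)\ge\alpha k$ for $k\ge0$.

\begin{lem}[Decay from weight]\label{decay}
Let $\kappa$ be the greatest common divisor of the differences of elements of
$\cD$. Then $|\hat\mu(\xi)|\le e^{-cw(\kappa|\xi|)}$ for $|\xi|\ge1$.
\end{lem}

\begin{proof}
With $g(y)=\mathbb E\,e(-d_1y)$, independence gives
\begin{equation}\label{product}
\hat\mu_\tau(\xi)=e(-\tau\xi)\prod_{j\ge1}g(\xi q^{-j}).
\end{equation}
The function $g$ is continuous and $1$-periodic, and $|g(y)|\le1$ with equality
only if $\kappa y\in\bZ$. By compactness, $|g(y)|\le e^{-c}$ whenever
$\|\kappa y\|\ge\eps$.
\end{proof}

By \eqref{product}, we have $\hat\mu_0(qn)=\hat\mu_0(n)$ for $n\in\bZ$. The
image of $\mu_0$ in $\bT$ is singular, so it has a non-zero Fourier coefficient
at some positive integer. We fix $t\in\bN$ such that
\begin{equation}\label{rho}
\rho:=|\hat\mu_0(t)|>0.
\end{equation}

\subsection{The effect of multiplication by $p$}

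\begin{lem}[Idle runs]\label{run}
If $u\le v$ and every position in $[u,v]$ is idle for $\eta$, then
$\|\eta q^{-v}\|<\eps q^{u-v}$.
\end{lem}

\begin{proof}
If $\|y\|<\eps$, then $\|qy\|=q\|y\|$. Hence
$q^{v-u}\|\eta q^{-v}\|=\|\eta q^{-u}\|<\eps$.
\end{proof}

\begin{lem}[Ancestors]\label{anc}
Let $h\ge0$ be an integer. If $j$ is active for $p^h\eta$, then some position
in $[j-ah,j]$ is active for $\eta$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{run} gives $\|\eta q^{-j}\|<\eps q^{-ah}\le\eps p^{-h}$,
and $j$ is idle for $p^h\eta$.
\end{proof}

\begin{lem}[Spreading]\label{spread}
There is $C_0=C_0(p,q)\ge4$ with the following property. Let $s,h\in\bN$ with
$h\ge C_0s$, let $j$ be active for $\eta$, and put $V=[j-3ah,j+3ah]$. Suppose
that every position in $V$ which is active for $\eta$ lies in $[j-s,j+s]$. Then
$V$ contains two positions which are active for $p^h\eta$ and at least $s$
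apart.
\end{lem}

\begin{proof}
Put $u=j-s-1$ and $v=j+3ah$. The positions in $[j-3ah,u]$ and in $[j+s+1,v]$
are idle for $\eta$. By Lemma \ref{run}, there are integers $n,n'$ such that
\[
\eta q^{-u}=n+\delta,\quad|\delta|<\eps p^{-h},\qquad
\eta q^{-v}=n'+\delta',\quad|\delta'|<\eps q^{j+s+1-v}.
\]
The integer $B=n-n'q^{v-u}$ equals $\delta'q^{v-u}-\delta$, so
$|B|\le q^{2s+2}$. Moreover,
\[
\eta q^{-u-i}\equiv(B+\delta)q^{-i}\pmod1\qquad(0\le i\le v-u).
\]
As $j=u+s+1$ is active, we have $B\ne0$. Put $D=p^hB$. Multiplying the
congruence by $p^h$ shows that $u+i$ is active for $p^h\eta$ whenever
\begin{equation}\label{test}
0\le i\le v-u\qquad\text{and}\qquad\|Dq^{-i}\|\ge2\eps=\frac1{2q}.
\end{equation}

Let $i_1\ge1$ be least such that $q^{i_1}\nmid D$, and let $i_2=\ell(|D|)$.
Then $\|Dq^{-i_1}\|\ge1/q$, and $\|Dq^{-i_2}\|>1/(2q)$ by \eqref{top}. Also
$i_1\le i_2$ and
\[
\alpha h\le i_2\le\alpha h+2s+4\le v-u.
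\]
Thus $i_1$ and $i_2$ both satisfy \eqref{test}.

It remains to separate them. Let $\beta$ be the minimum of
$v_\pi(p)/v_\pi(q)$ over the primes $\pi\mid q$, where $v_\pi$ is the
$\pi$-adic valuation. Then $p\ge q^\beta$ and $\beta$ is rational, so
$\beta<\alpha$. Using $q^{i_1-1}\mid p^hB$ at a prime attaining the minimum, we
get
\[
i_1\le1+\beta h+\log_2|B|\le\beta h+Cs.
\]
Hence $i_2-i_1\ge(\alpha-\beta)h-Cs\ge s$, provided that $C_0$ is large enough.
\end{proof}

\subsection{Linear forms in logarithms}

We need the following special case of the main theorem of \cite{BW}.

\begin{thm}[Baker--W\"ustholz]\label{Baker}
Let $H,T\ge3$. Let $B,B'\le H$ be positive integers, and let $h,u$ be integers
with $|h|,|u|\le T$. If $\Lambda=h\log p-u\log q+\log(B/B')$ is non-zero, then
\[
\log|\Lambda|\ge-C(p,q)\log H\log T.
\]
\end{thm}

The next lemma is Stewart's argument \cite{Ste}, applied to two expansions in
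the same base.

\begin{lem}[Pairs of small weight]\label{pair}
Let $K\ge2$ and $h\ge3$ be integers, and suppose that $w(\eta)\le K$ and
$w(p^h\eta)\le K$. Then
\[
\min\{\ell(\eta),h\}\le(C\log h)^{2K+1}.
\]
\end{lem}

\begin{proof}
Put $\eta'=p^h\eta$, $\ell=\ell(\eta)$ and $\ell'=\ell(\eta')$. Then
$u:=\ell'-\ell$ lies in $[0,\alpha h+1]$. Let $R=\lceil C'\log h\rceil$, where
$C'$ is large in terms of $p$ and $q$, and suppose that
$\min\{\ell,h\}>R^{2K+1}$.

There are at most $2K$ integers $n\in[1,R^{2K+1}]$ such that $\ell-n$ is active
for $\eta$ or $\ell'-n$ is active for $\eta'$. One of the intervals
$(R^i,R^{i+1}]$, with $0\le i\le2K$, therefore contains no such $n$. Write it
as $(s,Rs]$. By Lemma \ref{run}, there are integers $B,B'$ with
\[
\eta q^{s+1-\ell}=B+\delta,\qquad\eta'q^{s+1-\ell'}=B'+\delta',\qquad
|\delta|,|\delta'|<\tfrac14q^{-(R-1)s},
\]
and \eqref{top} gives $1\le B,B'\le q^{s+1}$. Since
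$B'+\delta'=p^hq^{-u}(B+\delta)$, the number
\[
\Lambda=h\log p-u\log q+\log(B/B')=\log(1+\delta'/B')-\log(1+\delta/B)
\]
satisfies $|\Lambda|\le q^{-(R-1)s}$. If $\Lambda\ne0$, then Theorem
\ref{Baker} yields $R\ll\log h$, which is false for large $C'$.

Hence $p^hq^{-u}=B'/B$. As $p$ and $q$ are multiplicatively independent,
\[
(x,y)\mapsto\sum_{\pi\text{ prime}}|xv_\pi(p)-yv_\pi(q)|\log\pi
\]
is a norm on $\bR^2$. Its value at $(h,u)$ is at most $\log(BB')$, so $h\ll s$.
For large $C'$, this contradicts $h>Rs$.
\end{proof}

\subsection{A resonant frequency}

The following construction is a variant of one in \cite{Lag}.

\begin{lem}[Resonances]\label{res}
There are a real number $\xi_*\ge1$ and integers $0=k_1<k_2<\cdots$ and
$2=l_1<l_2<\cdots$ such that
\[
l_{i+1}\ge2l_i,\qquad|p^{k_i}\xi_*-q^{l_i}|\le4q^{-2l_i}\qquad(i\ge1),
\]
and $\#\{i:k_i<N\}\gg\log^*N$ for $N\in\bN$.
\end{lem}

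\begin{proof}
Given $k_i$ and $l_i$, Dirichlet's theorem provides integers $h,u$ with
\[
1\le h\le q^{3l_i+1},\qquad|h\log p-u\log q|\le q^{-3l_i}.
\]
Here $u\ge0$ and $1\le|p^h-q^u|\le2q^{u-3l_i}$, so $u\ge l_i$. Put
$k_{i+1}=k_i+h$ and $l_{i+1}=l_i+u$.

The numbers $\xi_i=q^{l_i}p^{-k_i}$ satisfy
$|\log(\xi_{i+1}/\xi_i)|\le q^{-3l_i}$. They converge to some $\xi_*$ with
$|\log(\xi_*/\xi_i)|\le2q^{-3l_i}$. This gives the stated approximation, and
the case $i=1$ gives $\xi_*\ge1$. Finally $q^{l_i}\ll p^{k_i}$, so
$k_{i+1}\ll p^{3k_i}$. Thus $k_{i+1}\le\exp(\exp k_i)$ for large $i$, which
implies the last assertion.
\end{proof}

\section{Main technical estimate}

\begin{thm}\label{Count}
Let $K\ge2$ be an integer. For real $\xi\ge1$ and $N\in\bN$,
\[
\#\{0\le k<N:w(p^k\xi)\le K\}\le e^{C(\log K)^2}\log^*N.
\]
If $\xi\in\bN$, then $\#\{k\ge0:w(p^k\xi)\le K\}\le e^{C(\log K)^2}$.
\end{thm}

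Fix $\xi$ and $K$. We call an exponent $k\ge0$ \emph{light} if
$w(p^k\xi)\le K$, and we say that a position is active \emph{at} $k$ if it is
active for $p^k\xi$.

\subsection{Splitting stage}

We first show that, for $D\ge3$,
\begin{equation}\label{local}
\#\{0\le k\le D:k\text{ is light}\}\le(C\log D)^{C\log K}.
\end{equation}

Put $S=16a$, and fix $b\in\bN$ with $2^b\ge2C_0S$. An exponent $k$ is
\emph{$(d,n)$-rich} if there are at least $n$ positions, active at $k$, which
are all at least $Sd$ and are pairwise at least $Sd$ apart. For an integer
$m\ge0$ and a real $n\ge1$, let $F(m,n)$ be the largest size of a set of light
exponents which has diameter less than $2^m$ and whose greatest element is
$(2^m,n)$-rich. If there is no such set, put $F(m,n)=0$. Clearly
$F(m,n)\le2^m$, and $F(m,n)=0$ if $n>K$.

\begin{lem}\label{rec}
If $m\ge b$, then $F(m,n)\le F(m-1,n)+2^bF(m-b,3n/2)$.
\end{lem}

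\begin{proof}
Put $d=2^m$, $d'=2^{m-b}$ and $s=Sd'$. Let $\cK$ be a set of the kind defining
$F(m,n)$. Let $j_1,\ldots,j_\nu$, with $\nu\ge n$, be positions witnessing the
richness of $\max\cK$. By Lemma \ref{anc}, for every $k\in\cK$ and every $i$
there is a position
\[
j_i(k)\in[j_i-ad,j_i]
\]
which is active at $k$. In particular, every $k\in\cK$ is $(d/2,n)$-rich.

The intervals $U_i=[j_i-4ad,j_i+4ad]$ lie in $[s,\infty)$, and any two of them
are at distance at least $8ad\ge s$. Say that $k$ \emph{splits} in $U_i$ if
$U_i$ contains two positions which are active at $k$ and at least $s$ apart. If
$k\in\cK$ splits in at least half of the $U_i$, then $k$ is $(d',3n/2)$-rich.
Indeed, we may take two positions from each interval in which $k$ splits, and
$j_i(k)$ from each of the others.

Let $k,k'\in\cK$ with $h:=k'-k\ge C_0s$. Suppose that $k$ does not split in
$U_i$. Then all positions in $U_i$ which are active at $k$ lie within $s$ of
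$j=j_i(k)$. Since $h<d$, we have $[j-3ah,j+3ah]\subseteq U_i$, and Lemma
\ref{spread} shows that $k'$ splits in $U_i$. It follows that at least one of
$k,k'$ is $(d',3n/2)$-rich.

The elements of $\cK$ which are not $(d',3n/2)$-rich therefore form a set of
diameter less than $C_0s\le d/2$, so they number at most $F(m-1,n)$. The
remaining elements can be divided into $2^b$ sets of diameter less than $d'$,
each of size at most $F(m-b,3n/2)$.
\end{proof}

We claim that if $R\ge0$ is an integer and $(3/2)^Rn>K$, then
\begin{equation}\label{solve}
F(m,n)\le\bigl(2^b(m+1)\bigr)^R.
\end{equation}
This holds for $R=0$, since then $F(m,n)=0$. It holds for $R\ge1$ and $m<b$,
since $F(m,n)\le2^m$. In the remaining cases, Lemma \ref{rec} and induction on
$m$ give
\[
F(m,n)\le2^{bR}(m^R+m^{R-1})\le\bigl(2^b(m+1)\bigr)^R.
\]

Now fix $b'\in\bN$ with $2^{b'}\alpha\ge S$. For $m\ge b'$, cut
$[2^m,2^{m+1})$ into $2^{b'}$ half-open intervals of length $2^{m-b'}$. Every
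$k$ in this range is $(2^{m-b'},1)$-rich, because the position
$\ell(p^k\xi)\ge\alpha2^m$ is active at $k$. The range thus contains at most
$2^{b'}F(m-b',1)$ light exponents. Apply \eqref{solve} with $R\ll\log K$, sum
over $m\ll\log D$, and count the exponents below $2^{b'}$ trivially. This
proves \eqref{local}.

The constants in \eqref{local} do not depend on $\xi$. Replacing $\xi$ by
$p^{k}\xi$, we obtain the same bound for every interval $[k,k+D]$ with $k\ge0$.

\subsection{Separation stage}

Take $D=\exp(C_1K^2)$, where $C_1$ is large in terms of $p$ and $q$. By
\eqref{local}, every interval $[k,k+D]$ contains at most $e^{C(\log K)^2}$
light exponents. If $h>D$, then $h$ exceeds the right hand side in Lemma
\ref{pair}. Hence, whenever $k$ and $k+h$ are light and $h>D$,
\begin{equation}\label{far}
\ell(p^k\xi)\le(C\log h)^{2K+1},
\end{equation}
with $C$ independent of $C_1$.

Let $h_1$ be the least light exponent, and let $h_{i+1}$ be the least light
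exponent exceeding $h_i+D$. Let $h_1<\cdots<h_M$ be the terms below $N$. The
intervals $[h_i,h_i+D]$ cover the light exponents in $[0,N)$, so it suffices to
show that $M\le\log^*N+2$.

By \eqref{far} and the bound $\ell(p^k\xi)\ge\alpha k$, there is
$C_2=C_2(p,q)\ge1$ such that
\[
h_i\le(C_2\log h_{i+1})^{2K+1}\qquad(1\le i<M).
\]
For $i\ge2$, put $z_i=(\log h_i)/(10K)$. Taking $C_1\ge100C_2$, we have
$z_i\ge10C_2K>1$. As $K\ge2$, it follows that
\[
z_i\le\tfrac14\log(10C_2Kz_{i+1})\le\log z_{i+1}\qquad(2\le i<M).
\]
Since $z_M\le N$, this gives $M\le\log^*N+2$, and the first assertion of
Theorem \ref{Count} follows.

Suppose now that $\xi\in\bN$. All positions $j\le0$ are then idle at every
$k\ge0$, so replacing $\xi$ by $q^L\xi$, with $L\in\bN$, changes no weight. It
increases every length by $L$. Letting $L\to\infty$ in \eqref{far}, we see that
no two light exponents differ by more than $D$. This proves the second
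assertion. \qed

\subsection{Proof of Theorem \ref{Fourier}}

By Lemma \ref{decay}, and Theorem \ref{Count} applied to $\kappa|\xi|$,
\[
\sum_{0\le k<N}|\hat\mu(p^k\xi)|^\sigma
\ll_\sigma\log^*N\sum_{K\ge2}e^{-c\sigma K+C(\log K)^2}\ll_\sigma\log^*N.
\]
If $\xi$ is an integer, then the factor $\log^*N$ may be omitted, which gives
\eqref{integer}.

For the lower bound in \eqref{real}, take $\xi=t\xi_*$, with $t$ from
\eqref{rho} and $\xi_*$ from Lemma \ref{res}. As $\hat\mu$ is Lipschitz and
$|\hat\mu(tq^{l_i})|=\rho$, we have
\begin{equation}\label{peaks}
|\hat\mu(p^{k_i}t\xi_*)|\to\rho\qquad(i\to\infty).
\end{equation}
This proves the bound for large $N$. For bounded $N$, take $\xi=t$. \qed

\subsection{Proof of Corollary \ref{Digits}}

Let $\eta\ge1$ and $j\ge5$. Suppose that the coefficients of
$q^{j-1},\ldots,q^{j-5}$ in the expansion of $\lfloor\eta\rfloor$ all equal
$d$. Then the fractional part of $\eta q^{-j}$ is within $q^{-5}$ of $d/(q-1)$,
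so $j$ is idle for $(q-1)\eta$. Consequently, if $\lfloor\eta\rfloor$ has at
most $K$ digit changes, then $w((q-1)\eta)\ll K$. The upper bound now follows
from Theorem \ref{Count}, applied to $(q-1)\xi$. For the lower bound, note that
$\lfloor\xi_*p^{k_i}\rfloor$ is $q^{l_i}$ or $q^{l_i}-1$. \qed

\section{Upper bounds}

Let $\phi=\one_{[-1/2,1/2]}$ and $\Delta=\hat\mu-\hat\phi$, so that $A_k-P_k$
has Fourier multiplier $\Delta(p^k\xi)$. We have $\Delta(\xi)\ll|\xi|$ and
$\hat\phi(\xi)\ll1/|\xi|$. Summing two geometric series gives, for any set $I$
of integers,
\begin{equation}\label{compare}
\sum_{k\in I}|\Delta(p^k\xi)|^2\ll1+
\sum_{k\in I,\ |p^k\xi|\ge1}|\hat\mu(p^k\xi)|^2.
\end{equation}
By Theorem \ref{Fourier}, if $I$ consists of at most $N$ consecutive integers
then
\begin{equation}\label{mult}
\sup_{\xi\in\bR}\ \sum_{k\in I}|\Delta(p^k\xi)|^2\ll\log^*N.
\end{equation}

\subsection{Proof of Corollary \ref{Square} and Theorem \ref{Main}(a)}

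By Plancherel's theorem and the continuity of $\Delta$, the square of the norm
in Corollary \ref{Square} equals the left hand side of \eqref{mult}, with
$I=\{0,\ldots,N-1\}$. This quantity is positive, as $\Delta\ne0$. It is
$\gg\log^*N$ by \eqref{peaks} and Lemma \ref{res}, since $\hat\phi$ tends to
zero. The corollary follows.

Next,
\[
\cM_Nf\le\sup_k|P_kf|+\Bigl(\sum_{0\le k<N}|A_kf-P_kf|^2\Bigr)^{1/2}.
\]
The first term is controlled by the Hardy--Littlewood maximal theorem, so
$\|\cM_N\|_2\ll\sqrt{\log^*N}$. Interpolating with $\|\cM_N\|_\infty\le1$ gives
Theorem \ref{Main}(a). \qed

\subsection{Proof of Theorem \ref{Diff}}

By Lebesgue's theorem, $P_{-k}f\to f$ almost everywhere. There are at most
$2+|\xi|$ integers $k\le0$ with $|p^k\xi|\ge1$, and they are consecutive. By
\eqref{compare}, Theorem \ref{Fourier} and Plancherel's theorem,
\[
\int\sum_{k\ge0}|A_{-k}f-P_{-k}f|^2\dd x
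\ll\int|\hat f(\xi)|^2\log^*(2+|\xi|)\dd\xi.
\]
If the right hand side is finite, then the series converges almost everywhere.
This proves (a).

For (b), group the integers $k\ge1$ according to the value of $n$ for which
$2^n\le\log^*k<2^{n+1}$. Then \eqref{mult} gives
\[
\int\sum_{k\ge1}\frac{|A_{-k}f-P_{-k}f|^2}{(\log^*k)^{1+\delta}}\dd x
\ll\|f\|_2^2\sum_{n\ge0}2^{-\delta n}<\infty.
\]
Wherever the inner series converges, there are $O((\log^*N)^{1+\delta})$
integers $k\in[1,N]$ with $|A_{-k}f(x)-P_{-k}f(x)|>\delta/2$. \qed

\subsection{Proof of Theorem \ref{Circle}}

By Parseval's identity and \eqref{integer},
\[
\sum_{k\ge0}\Bigl\|A_kf-\int_\bT f\Bigr\|_2^2
=\sum_{n\ne0}|\hat f(n)|^2\sum_{k\ge0}|\hat\mu(p^kn)|^2\ll\|f\|_2^2.
\]
This gives almost everywhere convergence and the maximal inequality on
$L^2(\bT)$. Interpolation with $L^\infty$ handles $r>2$. \qed

\section{Lower bounds}

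We retain $t$ and $\rho$ from \eqref{rho}, and $\xi_*$, $k_i$, $l_i$ from Lemma
\ref{res}. Note that $l_i\ge2^i$. Write $\hat\mu_0(t)=\rho\,e(\theta)$, and fix
$v\in\bN$ with $tq^{-v}\le1/12$. For a large integer $m$, put
\[
L=2m,\qquad M=2q^{2vm},\qquad n_j=tq^{jL}\quad(1\le j\le m),
\]
and let $n_J=\sum_{j\in J}n_j$ for $J\subseteq\{1,\ldots,m\}$. Define
\[
\varphi_{i,j}(x)=\theta+n_j\xi_*x-n_jq^{l_i}\tau.
\]

\subsection{The multipliers at resonant scales}

\begin{lem}\label{factor}
If $m$ is large, $i>M/2$ and $J\subseteq\{1,\ldots,m\}$, then, uniformly in
$x\in\bR$,
\[
\hat\mu(p^{k_i}n_J\xi_*)\,e(n_J\xi_*x)
=\prod_{j\in J}\rho\,e(\varphi_{i,j}(x))+O(mq^{-2m}).
\]
\end{lem}

\begin{proof}
We have $n_J\le2tq^{2m^2}$ and $l_i\ge2m^2$. Lemma \ref{res}, the Lipschitz
continuity of $\hat\mu$ and \eqref{product} therefore give
\[
\hat\mu(p^{k_i}n_J\xi_*)=e(-\tau q^{l_i}n_J)\,\hat\mu_0(n_J)+O(q^{-2m^2}).
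\]
Put $\Pi=\prod_{j=1}^Lg(tq^{-j})$, so that $|\Pi|\le1$. For $n\in\bZ$,
\eqref{product} yields
\[
\hat\mu_0(t+q^Ln)=\Pi\,\hat\mu_0(n+tq^{-L}),\qquad
\hat\mu_0(t)=\Pi\,\hat\mu_0(tq^{-L}),
\]
whence $\hat\mu_0(t+q^Ln)=\hat\mu_0(t)\hat\mu_0(n)+O(q^{-L})$. Use this,
together with $\hat\mu_0(qn)=\hat\mu_0(n)$, to remove the elements of $J$ one
at a time, starting from the least. We obtain
$\hat\mu_0(n_J)=\hat\mu_0(t)^{\#J}+O(mq^{-L})$, and the lemma follows.
\end{proof}

\subsection{Aligning the phases}

\begin{lem}\label{align}
For almost every $\tau$, the following holds for all large $m$. For every
$x\in\bR$, there is $i\in(M/2,M]$ such that
\[
\cos2\pi\varphi_{i,j}(x)\ge\tfrac12\qquad(1\le j\le m).
\]
\end{lem}

\begin{proof}
Let $\tau$ be uniformly distributed in an interval of length $1$. Let
$B_{i,j}\in\{0,\ldots,q^v-1\}$ be the integer formed by the first $v$ base-$q$
digits of the fractional part of $q^{l_i+jL}\tau$. For large $m$ and $i>M/2$,
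we have $L\ge v$ and $l_{i+1}\ge l_i+mL+v$. The $B_{i,j}$ thus involve disjoint
sets of digits of $\tau$, so they are independent and uniform.

The probability that some vector in $\{0,\ldots,q^v-1\}^m$ does not occur as
$(B_{i,j})_{j\le m}$ for any $i\in(M/2,M]$ is at most
\[
q^{vm}(1-q^{-vm})^{M/2}\le q^{vm}\exp(-q^{vm}).
\]
By the Borel--Cantelli lemma, almost surely every vector occurs once $m$ is
large.

Given $x$, choose $B_j\in\{0,\ldots,q^v-1\}$ with
$\|\theta+n_j\xi_*x-tB_jq^{-v}\|\le1/12$ for each $j$. This is possible because
$tq^{-v}\le1/12$. Choose $i$ with $B_{i,j}=B_j$ for all $j$. Then
$\|n_jq^{l_i}\tau-tB_jq^{-v}\|\le1/12$, so $\|\varphi_{i,j}(x)\|\le1/6$.
\end{proof}

For the rest of the paper, fix $\tau$ as in Lemma \ref{align}.

\subsection{Proof of Theorem \ref{Main}(b)}

Put $\lambda=\rho/(8r)$ and
\[
f(x)=\prod_{j=1}^m\bigl(1+\lambda e(n_j\xi_*x)\bigr),
\]
a function of period $1/\xi_*$. Expand the product into $2^m$ terms and apply
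Lemma \ref{factor}. For $i>M/2$, this gives
\[
A_{k_i}f(x)=\prod_{j=1}^m\bigl(1+\lambda\rho\,e(\varphi_{i,j}(x))\bigr)
+O(m2^mq^{-2m}).
\]
By Lemma \ref{align}, if $m$ is large then, for every $x$,
\begin{equation}\label{big}
\max_{i\le M}|A_{k_i}f(x)|\ge\tfrac12(1+\lambda\rho/2)^m
\ge\tfrac12\exp\Bigl(\frac{m\rho^2}{32r}\Bigr).
\end{equation}

On the other hand, $1+u\le e^u$ and convexity give
\[
|1+\lambda e(y)|^r\le e^{r\lambda^2/2+r\lambda\cos2\pi y}
\le e^{r\lambda^2/2}\bigl(\cosh r\lambda+\sinh r\lambda\,\cos2\pi y\bigr).
\]
No non-empty signed sum of distinct $n_j$ vanishes. The mean of $|f|^r$ over a
period is therefore at most
\[
\bigl(e^{r\lambda^2/2}\cosh r\lambda\bigr)^m\le e^{mr^2\lambda^2},
\]
and the $r^{\mathrm{th}}$ root of this bound is $\exp(m\rho^2/(64r))$.

Apply $\cM_N$ to $f\one_{[-T,T]}$ and let $T\to\infty$. As $\mu$ has compact
support, \eqref{big} shows that
\[
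\|\cM_N\|_r\ge\tfrac12\exp\Bigl(\frac{m\rho^2}{64r}\Bigr)
\qquad\text{whenever }k_M<N.
\]
For large $N$, take $m$ maximal subject to $k_M<N$. Lemma \ref{res} then gives
$q^{2vm}\gg\log^*N$, and the result follows with $c=\rho^2/(128v\log q)$. For
bounded $N$, it follows from $\|\cM_N\|_r\ge1$. \qed

\subsection{Proof of Theorem \ref{Main}(c)}

Put
\[
G_m(x)=\frac1m\sum_{j=1}^m\cos(2\pi n_j\xi_*x),\qquad
E_m=\{x:G_m(x)>\rho/4\}.
\]
The set $E_m$ is open and has period $1/\xi_*\le1$. The mean square of $G_m$ is
$1/(2m)$, so $E_m$ has density at most $8/(\rho^2m)$. By Lemmas \ref{factor}
and \ref{align}, we have $\max_{i\le M}A_{k_i}G_m\ge\rho/2-o(1)$ uniformly as
$m\to\infty$. Since $G_m\le\rho/4+\one_{E_m}$, it follows that, for large $m$,
\[
\max_{i\le M}A_{k_i}\one_{E_m}(x)\ge\rho/5\qquad(x\in\bR).
\]

Let $E_m'=p^{-k_M-m}E_m$. Then $E'_m\cap[0,1]$ has measure at most
$16/(\rho^2m)$, and for every $x$ there is $k\le-m$ with
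$A_k\one_{E_m'}(x)\ge\rho/5$. For large $n_0$, the open set
\[
U=\bigcup_{n\ge n_0}E'_{n^2}
\]
meets $[0,1]$ in measure at most $1/2$, while
\[
\limsup_{k\to-\infty}A_k\one_U(x)\ge\rho/5\qquad(x\in\bR).
\]
Convergence to $\one_U$ therefore fails at every point of $[0,1]\setminus U$.
\qed

\end{document}
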